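\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newenvironment{rems}{\vspace{3mm}\noindent{\bf Remarks.}}{\vspace{3mm}}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ov}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Gaussian series as sums of residues]{Gaussian series for the
Weierstrass zeta-function and the Kronecker function as sums of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Polishchuk's rapidly convergent series for the Weierstrass
zeta-function by one application of the residue theorem, without Fourier
analysis. The same contour integral gives his series for the Kronecker
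function.
\end{abstract}

\maketitle

\section{Identities}

Each of the two theorems of \cite{P} says that the residues of an explicit
meromorphic function add up to zero. Here we write down these functions and
compute the residues. Section 2 tells how to find them and what is borrowed
from earlier work.

\subsection{Weierstrass zeta-function}

Fix a lattice $L=\Z\om_1+\Z\om_2$ with $a=\Im(\ov{\om_1}\om_2)>0$. Put
$\ka=\pi/a$ and $E(x,y)=\Im(\ov{x}y)/a$, so that
$2\pi iE(x,y)=\ka(\ov{x}y-x\ov{y})$. Let $\zeta$ be the Weierstrass
zeta-function of $L$, and let $\eta:\C\to\C$ be the $\R$-linear map such that
$\zeta(z+\om)=\zeta(z)+\eta(\om)$ for $\om\in L$. The periodic modification
of $\zeta$ is
$$Z(x,L)=\zeta(x)-\eta(x).$$

\begin{thm}[{\cite[Thm.~1]{P}}]\label{main}
If $x\in\C-L$ then
\begin{equation}\label{mainid}
Z(x,L)=\sum_{\om\in L}\frac{\exp(-\ka|\om+x|^2)}{\om+x}
-\sum_{\om\in L-0}\frac{\exp(-\ka|\om|^2+2\pi iE(\om,x))}{\om}.
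\end{equation}
\end{thm}

We use two textbook facts (see \cite[20.411, 20.42]{WW}). The first is
Legendre's relation $\eta(\om_1)\om_2-\eta(\om_2)\om_1=2\pi i$. If we write
$\eta(z)=cz+d\ov{z}$, it reads $2iad=2\pi i$, so
$$\eta(z)=cz+\ka\ov{z}.$$
The second is that the Weierstrass product
$\sigma(z)=z\prod_{\om\in L-0}(1-\frac{z}{\om})
\exp(\frac{z}{\om}+\frac{z^2}{2\om^2})$
is an entire function whose zeroes are simple and form the set $L$, with
$\sigma(z)=z+O(z^3)$ and $\sigma'/\sigma=\zeta$. For $x\notin L$ put
$$\theta(z)=\exp(-cz^2/2)\,\sigma(z),\qquad
\Phi_x(z)=\frac{\theta(x)\exp(-\ka\ov{x}z)}{\theta(z)\,\theta(x-z)}.$$
Then $\theta(z)=z+O(z^3)$ and $\theta'(z)/\theta(z)=\zeta(z)-cz$. The
function $\Phi_x$ is meromorphic in $z$. Its poles are simple and form the
two disjoint sets $L$ and $L+x$.

\begin{lem}\label{shiftlem}
For $\om\in L$ we have
\begin{equation}\label{shift}
\Phi_x(z+\om)=
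\exp\bigl(-\ka(|\om|^2+\ov{\om}(2z-x)+\om\ov{x})\bigr)\,\Phi_x(z).
\end{equation}
\end{lem}

\begin{proof}
The logarithmic derivative of $\theta(z+\om)/\theta(z)$ is
$\eta(\om)-c\om=\ka\ov{\om}$, so this ratio is a nonzero constant times
$\exp(\ka\ov{\om}z)$. Dividing its value at $z$ by its value at $x-z-\om$
removes the constant:
$$\frac{\theta(z+\om)\,\theta(x-z-\om)}{\theta(z)\,\theta(x-z)}
=\exp\bigl(\ka\ov{\om}(2z-x+\om)\bigr).$$
The numerator of $\Phi_x$ supplies the remaining factor
$\exp(-\ka\om\ov{x})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By its definition, $\Phi_x$ has residue $-\exp(-\ka|x|^2)$ at $z=x$, and near
$z=0$
$$\Phi_x(z)=\frac{1}{z}+\Bigl(\frac{\theta'(x)}{\theta(x)}-\ka\ov{x}\Bigr)+O(z)
=\frac{1}{z}+Z(x,L)+O(z).$$
Taking residues in \eqref{shift} at $z=0$ and at $z=x$ we get
\begin{equation}\label{res}
\Res_{\om}\Phi_x=\exp(-\ka|\om|^2+2\pi iE(\om,x)),\qquad
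\Res_{\om+x}\Phi_x=-\exp(-\ka|\om+x|^2).
\end{equation}
Hence the residues of $\Phi_x(z)/z$ at $0$, at $\om\in L-0$ and at $\om+x$ are
$$Z(x,L),\qquad \frac{\exp(-\ka|\om|^2+2\pi iE(\om,x))}{\om},\qquad
-\frac{\exp(-\ka|\om+x|^2)}{\om+x}.$$
They are absolutely summable, and \eqref{mainid} says that their sum is zero.

To see that it is, consider for integers $N\ge0$ the parallelograms
$$P_N=\{b+t_1\om_1+t_2\om_2:\ t_1,t_2\in[-N-\tfrac12,N+\tfrac12]\},$$
with $b$ chosen so that $\pa P_0$ misses $L$ and $L+x$. Every point of
$\pa P_N$ has the form $z+\om$, where $z\in\pa P_0$ and $\om=m\om_1+n\om_2\in L$
with $\max(|m|,|n|)=N$. Since $z$ and $\Phi_x(z)$ are bounded on $\pa P_0$,
formula \eqref{shift} gives
$|\Phi_x(z+\om)|\le C\exp(-\ka|\om|^2+C|\om|)$ with $C$ independent of $z$
and $\om$. As $|\om|$ is at least a fixed positive multiple of $N$, we obtain
\begin{equation}\label{decay}
\max_{\pa P_N}|\Phi_x|=O(\exp(-\delta N^2))\quad\text{for some }\delta>0.
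\end{equation}
The $P_N$ exhaust $\C$ and have perimeter $O(N)$. Thus
$\int_{\pa P_N}\Phi_x(z)\,dz/z\to0$, and the residue theorem finishes the
proof.
\end{proof}

\begin{rems}
1. The bound \eqref{decay} allows us to replace $1/z$ by any function
$g(z)=r(z)\exp(\lambda z)$ with $r$ rational and $\lambda\in\C$, because
$|g|\le\exp(O(N))$ on $\pa P_N$ for large $N$. So
\begin{equation}\label{sum}
\sum_{p\in\C}\Res_p(g\Phi_x)=0,
\end{equation}
and the sum converges absolutely by \eqref{res}. For $g=1$ this is
\begin{equation}\label{poisson}
\sum_{\om\in L}\exp(-\ka|\om+x|^2)
=\sum_{\om\in L}\exp(-\ka|\om|^2+2\pi iE(\om,x)).
\end{equation}
For $g=z$ it is the identity in \cite[1.1, Remark 1]{P}.

\noindent
2. The proof in \cite{P} first obtains \eqref{poisson} from Poisson summation
in the plane and the Fourier transform of the Gaussian. It then applies
$\pa/\pa\ov{x}$ to both series, matches poles and quasi-periods with those of
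$\zeta$ using Legendre's relation, invokes Liouville's theorem, and finds the
remaining constant at a half-period. Of these steps we keep only Legendre's
relation. The others are replaced by the product $\sigma$ and one contour
integral. The point $x$ stays fixed throughout, so the two series are never
studied as functions of $x$, and \eqref{poisson} becomes a consequence.

\noindent
3. One can also extract \eqref{mainid} from Kronecker's theory of the series
$\sum_{\om}(\ov{\om}+\ov{x})|\om+x|^{-2s}$. Its analytic continuation is
obtained by cutting the Mellin integral of a theta series in two
\cite[VIII, \S13]{W} (see also \cite[1.1]{BK}). At $s=1$ the two pieces are
the two terms in \eqref{mainid}. This route also rests on Poisson summation,
and it needs the further theorem that the value at $s=1$ is $Z(x,L)$
\cite[VIII, \S14]{W}. The relation between the two kinds of series is
developed in \cite{P2}.
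\end{rems}

\subsection{Kronecker function}

Now take $\om_1=1$ and $\om_2=\tau$, so that $\ka=\pi/\Im\tau$. In terms of
the odd Jacobi theta-function $\theta_{11}(z)=\theta_{11}(z,\tau)$, the
Kronecker function is
$$F(x,y;\tau)=\frac{\theta_{11}'(0)}{2\pi i}\cdot
\frac{\theta_{11}(x+y)}{\theta_{11}(x)\theta_{11}(y)}.$$
(This is also the form of $F$ on which the proof in \cite{P} relies.) One has
$\theta_{11}(z)=\theta_{11}'(0)\exp(-\eta(1)z^2/2)\sigma(z)$, see
\cite[21.43]{WW}. Since $\eta(1)=c+\ka$, it follows that
\begin{equation}\label{F}
2\pi iF(x,y;\tau)=\exp(-\ka xy)\frac{\theta(x+y)}{\theta(x)\theta(y)}.
\end{equation}

\begin{thm}[{\cite[Thm.~2]{P}}]\label{kron}
If $x,y\in\C-L$ then
\begin{align*}
2\pi iF(x,y;\tau)={}&\exp(-\ka x(y-\ov{y}))\sum_{\om\in L}
\frac{\exp(-\ka|\om+x|^2-2\pi iE(\om,y))}{\om+x}\\
&+\exp(-\ka y(x-\ov{x}))\sum_{\om\in L}
\frac{\exp(-\ka|\om+y|^2-2\pi iE(\om,x))}{\om+y}.
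\end{align*}
\end{thm}

\begin{proof}
Both sides are continuous on $(\C-L)^2$, so we may assume that $u=x+y$ is not
in $L$. Apply \eqref{sum} to $\Phi_u$ and
$$g(z)=\frac{\exp\bigl(\ka x(\ov{u}-y)+2\ka\ov{x}(z-x)\bigr)}{z-x}.$$
The poles of $g\Phi_u$ are the distinct points $x$, $-\om$ and $\om+u$, where
$\om\in L$. By \eqref{F} the residue at $x$ is $2\pi iF(x,y;\tau)$. By
\eqref{res} the residues at $-\om$ and at $\om+u$ are $-\exp(\ka A)/(\om+x)$
and $-\exp(\ka B)/(\om+y)$, where
\begin{align*}
A&=x(\ov{u}-y)-2\ov{x}(\om+x)-|\om|^2-\ov{\om}u+\om\ov{u}\\
 &=-x(y-\ov{y})-|\om+x|^2-(\ov{\om}y-\om\ov{y}),\\
B&=x(\ov{u}-y)+2\ov{x}(\om+y)-|\om+u|^2\\
 &=-y(x-\ov{x})-|\om+y|^2-(\ov{\om}x-\om\ov{x}).
\end{align*}
These residues are the terms of the right hand side taken with a minus sign.
\end{proof}

\section{Motivation}

Nothing in this section is needed for the proofs. The denominators in
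\eqref{mainid} run through the nonzero points of $L$ and $L+x$. This suggests
looking for a function with poles on these two cosets, whose residues are
Gaussian and which is small on large contours.

A function of this kind for one coset is well known. The modified
sigma-function $\theta$ is the reduced theta-function of $L$ (see
\cite[1.2]{BK}), and $|\theta(z)|\exp(-\ka|z|^2/2)$ is $L$-periodic (see, for
example, Perelomov \cite[\S4]{Per}). So the residue of $1/\theta$ at $\om$ has
absolute value $\exp(-\ka|\om|^2/2)$. The exponent is half of the one in
\eqref{mainid}. The factor $1/\theta(x-z)$ brings in both the other half and
the second coset. The product is a Gaussian centered at $x/2$ in absolute
value, up to a periodic factor, and multiplying by $\exp(-\ka\ov{x}z)$ moves
the center to the origin. Indeed, \eqref{shift} shows that
$|\Phi_x(z)|\exp(\ka|z|^2)$ is $L$-periodic. This exponential is the only
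place where $\ov{x}$ enters $\Phi_x$, and it accounts for the non-holomorphic
term $-\ka\ov{x}$ of $Z(x,L)$.

By \eqref{F}, the function $\Phi_u(z)$ equals $F(z,u-z;\tau)$ up to an
exponential factor. Thus Theorem \ref{kron} comes from a partial fraction
expansion of the Kronecker function along the line $x+y=u$. Theorem
\ref{main} computes the constant term of such an expansion at a pole.

Dividing by a sigma-function and summing residues over large contours is an
old device. It underlies Lagrange interpolation of entire functions at
lattice points, as in J.~M.~Whittaker \cite{Wh}, and the sampling theorems in
the Fock space \cite{SW}. Residues are also a standard tool for expanding
Jacobi forms of negative index, such as the reciprocal of a product of two
theta-functions, see \cite{BRZ} and \cite[Lemma 4.1]{BKMN}. There one
integrates over a single period parallelogram and obtains series of Appell
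type indexed by $\Z$. What the present note adds is the choice of $\Phi_x$ and
the observation that its residues in the whole plane give Polishchuk's series
term by term. We do not know of an earlier proof of Theorem \ref{main} or
Theorem \ref{kron} along these lines.

\begin{thebibliography}{99}

\bibitem{BK} K.~Bannai, S.~Kobayashi, {\it Algebraic theta functions and the
$p$-adic interpolation of Eisenstein-Kronecker numbers}, arXiv:math/0610163.

\bibitem{BKMN} K.~Bringmann, J.~Kaszian, A.~Milas, C.~Nazaroglu,
{\it Integral representations of rank two false theta functions and their
modularity properties}, arXiv:2101.02902.

\bibitem{BRZ} K.~Bringmann, L.~Rolen, S.~Zwegers, {\it On the Fourier
coefficients of negative index meromorphic Jacobi forms}, arXiv:1501.04476.

\bibitem{Per} A.~M.~Perelomov, {\it On the completeness of a system of
coherent states}, Theor. Math. Phys. 6 (1971), 156--164,
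arXiv:math-ph/0210005.

\bibitem{P} A.~Polishchuk, {\it Rapidly converging series for the Weierstrass
zeta-function and the Kronecker function}, arXiv:math/0005088.

\bibitem{P2} A.~Polishchuk, {\it $A_\infty$-algebras associated with elliptic
curves and Eisenstein-Kronecker series}, arXiv:1604.07888.

\bibitem{SW} K.~Seip, R.~Wallst\'en, {\it Density theorems for sampling and
interpolation in the Bargmann-Fock space II}, J. Reine Angew. Math. 429
(1992), 107--113.

\bibitem{W} A.~Weil, {\it Elliptic functions according to Eisenstein and
Kronecker}, Springer, 1976.

\bibitem{WW} E.~T.~Whittaker, G.~N.~Watson, {\it A course of modern analysis},
4th ed., Cambridge Univ. Press, 1927.

\bibitem{Wh} J.~M.~Whittaker, {\it Interpolatory function theory}, Cambridge
Univ. Press, 1935.

\end{thebibliography}

\end{document}
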